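\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Rc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Centering by lower semicontinuity]{Centering of large isoperimetric surfaces by lower semicontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of M. Eichmair and J. Metzger: in a Riemannian $3$-manifold that is $\C^0$-asymptotic to Schwarzschild of mass $m>0$, the isoperimetric problem can be solved for every large volume, and each solution is bounded by the horizon and a small perturbation of a centered coordinate sphere. The Euclidean isoperimetric inequality, lower semicontinuity of perimeter, and Newton's shell theorem show that any set that does as well as a large centered ball is close to that ball in measure. A single truncation then gives existence and confinement of minimizers together. We need neither H. Bray's comparison metric, nor a quantitative isoperimetric inequality, nor regularity theory at the horizon.
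\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a direct proof that large isoperimetric regions exist, and are nearly centered coordinate balls, in initial data sets that are asymptotic to Schwarzschild of positive mass.

G. Huisken and S.-T. Yau \cite{HY} and R. Ye \cite{Ye} foliated the end of such a manifold by constant mean curvature spheres, assuming that several derivatives of the metric are close to those of Schwarzschild. H. Bray \cite{Bray} proved that the centered spheres of exact Schwarzschild are isoperimetric, and he conjectured the same for the leaves of this foliation. M. Eichmair and J. Metzger deduced the conjecture from \cite{HY} and the following result. The terminology is recalled in Section \ref{sec:def}.

\begin{theorem}[{\cite[Theorems 1.1 and 5.1]{EM}}]\label{thm:main}
Let $(M,g)$ be an initial data set that is $\C^0$-asymptotic to Schwarzschild of mass $m>0$. For all sufficiently large $V$, the infimum
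\[
A_g(V):=\inf\{P_g(\Omega):\Omega\text{ contains the horizon and }|\Omega|_g=V\}
\]
is attained. If $\Omega$ is any minimizer, then $\Omega\cap M$ agrees up to a null set with a smooth bounded region whose boundary consists of the horizon and one connected surface
\[
\Sigma=\{r(1+f(\theta))\,\theta:\theta\in\S^2\},\qquad\text{where }|B_r|_g=V.
\]
For each $\alpha\in(0,1)$ we have $\|f\|_{\C^{2,\alpha}(\S^2)}\to0$ as $V\to\infty$, uniformly over all minimizers.
\end{theorem}

The proof in \cite{EM}, and its extension to all dimensions in \cite{EM2}, glues a cone into Schwarzschild following H. Bray and extracts an effective area comparison from the resulting chart. This comparison is transferred to $(M,g)$ for surfaces with quadratic area growth. It is then combined with the regularity theory for an obstacle problem and with a description of minimizing sequences that lose volume at infinity.

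Later work treats more general asymptotics under conditions on the scalar curvature. A. Carlotto, O. Chodosh, and M. Eichmair \cite{CCE} proved existence when the scalar curvature is integrable and the mass is positive. O. Chodosh, M. Eichmair, Y. Shi, and H. Yu \cite{CESY} proved uniqueness for non-negative scalar curvature, using mean curvature flow. H. Yu \cite{Yu1} gave another proof, which also applies when the scalar curvature decays fast. It uses a fill-in and the sharp isoperimetric inequality for non-negative scalar curvature. Very recently, H. Yu \cite{Yu2} treated dimensions $n\geq4$ by expanding the isoperimetric deficit of a minimizer, with the help of the strong quantitative isoperimetric inequality of N. Fusco and V. Julin and a harmonic gauge. In Theorem \ref{thm:main}, the scalar curvature need not be integrable or have a sign.

Our starting point is that, to leading order, the mass adds $3m\int_\Omega|x|^{-1}$ to the Euclidean volume of a set and $2m\int_{\partial^*\Omega}|x|^{-1}$ to its Euclidean perimeter. When we blow down, the first term is continuous. Because $m>0$, the second is \emph{lower semicontinuous}. It therefore suffices to evaluate both terms on the limit, which is a Euclidean ball or empty, and this is done by Newton's shell theorem. No error estimate, area growth bound, or regularity is required. The argument thus applies to every set that does as well as a centered ball, before minimizers are known to exist. Truncation then reduces the problem to sets whose boundaries lie in a compact annulus. From that point on, the horizon and infinity play no role.

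Several ingredients are borrowed. The Newtonian potentials of a translated ball are used for centering in \cite[Proposition 4.1]{Yu1}, where they are applied to smoothly converging isoperimetric regions. The resulting dependence on the center also appears in \cite[Lemma 2.4]{Yu2}; see \cite{BE} for related expansions for outlying spheres. These are the closest precedents for Section \ref{sec:comparison}. Lemma \ref{lem:ball} is a standard concentration-compactness argument, cf.\ \cite{FL}. The truncation goes back to F. Almgren \cite{Almgren}. Versions for sets close to a ball appear in \cite{FMP} and \cite{Pegon}, and dilations are used to discard small components in \cite[Proposition 3.3]{Yu2}. The curvature estimate in Section \ref{sec:graph} is the usual blow-up argument, as in \cite{Ros, EM3}. Our contribution is the semicontinuity argument for arbitrary competitors and the short route to Theorem \ref{thm:main} that it allows. It does not reproduce the effective comparison inequality of \cite{EM}, which is not needed for the theorem.

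\subsection*{Structure of this paper}
Section \ref{sec:def} fixes notation. In Section \ref{sec:comparison} we show that competitors of large centered balls are close to them in measure. In Section \ref{sec:existence} we deduce that minimizers exist and that their boundaries lie in thin shells. In Section \ref{sec:graph} we show that these boundaries are graphs. Appendix \ref{sec:classical} states the classical results that we quote.

\section{Definitions and notation}\label{sec:def}

We work in the setting of \cite{EM}.

\begin{definition}
An initial data set is a smooth, connected, complete Riemannian $3$-manifold $(M,g)$ in which the complement of a bounded open set is identified with $\R^3\setminus B(0,\frac12)$ by a chart $x$ such that
\[
|g_{ij}-\delta_{ij}|+|x||\partial g_{ij}|+|x|^2|\partial^2g_{ij}|=O(|x|^{-1}).
\]
Its boundary, called the horizon, is compact and may be empty. If it is not empty, it is minimal and its components are the only closed minimal surfaces in $M$. We call $(M,g)$ $\C^0$-asymptotic to Schwarzschild of mass $m>0$ if
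\[
g_{ij}=\Big(1+\frac{m}{2|x|}\Big)^4\delta_{ij}+O(|x|^{-2}).
\]
\end{definition}

We fix such an $(M,g)$ throughout. We will not use the minimality of the horizon, and of the decay assumptions we only need
\begin{align}
g_{ij}&=\Big(1+\frac{2m}{|x|}\Big)\delta_{ij}+o(|x|^{-1}),\label{eq:mass}\\
|x||\partial g_{ij}|+|x|^2|\partial^2g_{ij}|&=o(1).\label{eq:der}
\end{align}
By \eqref{eq:mass}, the volume element of $g$ and its area element on any tangent plane are the Euclidean ones multiplied by
\begin{equation}\label{eq:elements}
1+\frac{3m}{|x|}+o(|x|^{-1})\qquad\text{and}\qquad1+\frac{2m}{|x|}+o(|x|^{-1}),
\end{equation}
respectively. Since $m>0$, we can fix $\rho\geq1$ such that
\begin{equation}\label{eq:rho}
\delta\leq g\leq2\delta\quad\text{on }\{|x|\geq\rho\}.
\end{equation}

As in \cite{EM}, we fill in the horizon by a compact region to obtain a complete manifold $\hat M\supset M$ without boundary. We denote the extended metric by $g$ as well. A Borel set $\Omega\subset\hat M$ \emph{contains the horizon} if $\hat M\setminus M\subset\Omega$. We write $|\Omega|_g$ for the volume of $\Omega\cap M$ and $P_g(\Omega)$ for the perimeter of $\Omega$ in $\hat M$. When finite, the latter equals $\H^2_g(\partial^*\Omega)$. Sets that differ by a null set are identified. For $r\geq1$, $B_r$ is the compact region of $\hat M$ bounded by $S_r:=\{|x|=r\}$. Every large $V$ equals $|B_r|_g$ for a unique $r$.

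For $E\subset\R^3$, the symbols $|E|$ and $P(E)$ denote Euclidean volume and perimeter, and $B(\xi,s)$ is a Euclidean ball. Integrals over subsets of $\R^3$ and their boundaries are Euclidean.

\begin{definition}
A competitor of $B_r$ is a set $\Omega$ that contains the horizon and satisfies $|\Omega|_g=|B_r|_g$ and $P_g(\Omega)\leq P_g(B_r)$.
\end{definition}

The following inequality is well known. We include its proof for completeness.

\begin{lemma}\label{lem:crude}
There is $\gamma>0$ such that $P_g(D)\geq\gamma|D|_g^{2/3}$ for every Borel set $D\subset M$ of finite volume.
\end{lemma}

\begin{proof}
Assume that $P_g(D)<\infty$. Since $D$ has finite volume, integration along rays bounds the area of its outer trace on $S_1$ by $CP_g(D)$. The Euclidean isoperimetric inequality for $D\setminus B_1$ thus gives $|D\setminus B_1|_g^{2/3}\leq CP_g(D)$. The Poincar\'e--Sobolev inequality on the compact connected manifold $B_2$ gives $a\in\R$ with $\|\chi_D-a\|_{L^{3/2}(B_2)}\leq CP_g(D)$. Restricting to $B_2\setminus B_1$ and using the first estimate, we find $|a|\leq CP_g(D)$. Hence $|D\cap B_2|_g^{2/3}\leq CP_g(D)$ too.
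\end{proof}

\section{Competitors of large centered balls center}\label{sec:comparison}

We first identify the possible blow-down limits.

\begin{lemma}\label{lem:ball}
Let $E_i\subset\R^3$ satisfy $|E_i|\to\frac{4\pi}{3}$ and $\limsup P(E_i)\leq4\pi$. Then a subsequence converges in $L^1_{loc}$ to the empty set or to a unit ball.
\end{lemma}

\begin{proof}
A subsequence converges to a set $E$ with $P(E)\leq4\pi$ and $|E|=\frac{4\pi}{3}\beta$, where $\beta\in[0,1]$. Fix $R>0$. By the co-area formula, cutting $E_i$ along a suitable centered sphere of radius in $(R,2R)$ increases the total perimeter by at most $2|E_i|/R$. The isoperimetric inequality for the two pieces gives
\[
(36\pi)^{1/3}\big(|E_i\cap B(0,R)|^{2/3}+|E_i\setminus B(0,2R)|^{2/3}\big)\leq P(E_i)+2|E_i|/R.
\]
Letting $i\to\infty$ and then $R\to\infty$, we obtain $\beta^{2/3}+(1-\beta)^{2/3}\leq1$. Thus $\beta\in\{0,1\}$. If $\beta=1$, then $E$ attains equality in the isoperimetric inequality and is a unit ball.
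\end{proof}

\begin{proposition}\label{prop:center}
Let $r_i\to\infty$ and let $\Omega_i$ be a competitor of $B_{r_i}$. Then $|\Omega_i\,\Delta\,B_{r_i}|_g=o(r_i^3)$.
\end{proposition}

\begin{proof}
It suffices to prove this for a subsequence. We fill in the core and blow down, setting
\[
E_i:=r_i^{-1}\big(B(0,\rho)\cup x(\Omega_i\setminus B_\rho)\big)\subset\R^3.
\]
By \eqref{eq:rho}, the volumes $|E_i|$ are bounded, and hence so are the integrals $\int_{E_i}|y|^{-1}\leq2\pi+|E_i|$. From \eqref{eq:elements} we therefore obtain
\begin{align}
|\Omega_i|_g&=r_i^3|E_i|+3mr_i^2\int_{E_i}|y|^{-1}+o(r_i^2),\label{eq:vol}\\
|B_{r_i}|_g&=\tfrac{4\pi}{3}r_i^3+6\pi mr_i^2+o(r_i^2),\label{eq:volball}\\
P_g(B_{r_i})&=4\pi r_i^2+8\pi mr_i+o(r_i).\label{eq:areaball}
\end{align}
Next, $P_g(\Omega_i\cup B_\rho)\leq P_g(\Omega_i)+O(1)$. By \eqref{eq:rho} and \eqref{eq:elements}, it follows that for each fixed $\eta>0$,
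\begin{equation}\label{eq:area}
P_g(\Omega_i)\geq r_i^2P(E_i)+(2m-o(1))\,r_i\int_{\partial^*E_i\cap\{|y|>\eta\}}|y|^{-1}-O(1).
\end{equation}
Since $\Omega_i$ is a competitor, these four formulas give $|E_i|\to\frac{4\pi}{3}$ and $\limsup P(E_i)\leq4\pi$. By Lemma \ref{lem:ball}, we may assume that $E_i\to E$ in $L^1_{loc}$, where $E=\emptyset$ or $E=B(\xi,1)$.

The function $|y|^{-1}$ is locally integrable and tends to zero at infinity, so $\int_{E_i}|y|^{-1}\to\int_E|y|^{-1}$. Equating \eqref{eq:vol} and \eqref{eq:volball} yields
\[
|E_i|=\frac{4\pi}{3}+\frac{3m}{r_i}\Big(2\pi-\int_E|y|^{-1}\Big)+o(r_i^{-1}).
\]
The Euclidean profile $(36\pi)^{1/3}v^{2/3}$ has value $4\pi$ and slope $2$ at $v=\frac{4\pi}{3}$. Hence
\[
P(E_i)\geq4\pi+\frac{6m}{r_i}\Big(2\pi-\int_E|y|^{-1}\Big)+o(r_i^{-1}).
\]
We insert this into \eqref{eq:area} and subtract \eqref{eq:areaball}. The integral in \eqref{eq:area} is lower semicontinuous by \eqref{eq:lsc}, and its coefficient is positive. Letting $i\to\infty$ and then $\eta\to0$, we arrive at
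\begin{equation}\label{eq:key}
0\geq\liminf_{i\to\infty}\frac{P_g(\Omega_i)-P_g(B_{r_i})}{2mr_i}\geq2\pi+\int_{\partial E}|y|^{-1}-3\int_E|y|^{-1}.
\end{equation}
In particular $E\neq\emptyset$, so $E=B(\xi,1)$. Newton's shell theorem states that
\[
\int_{\partial B(\xi,s)}|y|^{-1}=\frac{4\pi s^2}{\max\{s,|\xi|\}}.
\]
Integrating over $s\in(0,1)$, we see that $3\int_E|y|^{-1}$ equals $6\pi-2\pi|\xi|^2$ if $|\xi|\leq1$ and $4\pi/|\xi|$ if $|\xi|\geq1$. The right-hand side of \eqref{eq:key} is therefore
\[
2\pi\min\{|\xi|^2,1\},
\]
and so $\xi=0$. Consequently $|\Omega_i\,\Delta\,B_{r_i}|_g=2|B_{r_i}\setminus\Omega_i|_g=o(r_i^3)$.
\end{proof}

\section{Truncation and the existence of minimizers}\label{sec:existence}

Let $\K_r$ be the class of sets $\Omega$ of finite perimeter with
\[
B_{r/2}\subset\Omega\subset B_{2r}\qquad\text{and}\qquad|\Omega|_g=|B_r|_g.
\]
We will truncate competitors and then dilate them into $\K_r$.

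\begin{lemma}\label{lem:dilate}
The following holds for all large $r$. Let $\Omega$ be a set of finite perimeter with $B_{3r/4}\subset\Omega\subset B_{5r/4}$ and $v:=\big||\Omega|_g-|B_r|_g\big|\leq r^3/3$. Then there is $\Omega'\in\K_r$ with $P_g(\Omega')\leq(1+4v/r^3)P_g(\Omega)$.
\end{lemma}

\begin{proof}
For $\lambda\in[\frac23,\frac32]$ let
\[
\Omega^\lambda:=B_{3\lambda r/4}\cup\{\lambda x:x\in\Omega\setminus B_{3r/4}\}.
\]
Then $B_{r/2}\subset\Omega^\lambda\subset B_{2r}$, and $\partial^*\Omega^\lambda$ is the dilate of $\partial^*\Omega$. The pull-back of $g$ by the dilation is $\lambda^2g_{ij}(\lambda x)$. By \eqref{eq:mass} and \eqref{eq:der}, its derivative in $\lambda$ is $2\lambda\delta_{ij}+o(1)$. For $|x|\geq r/2$ and $r$ large, this derivative lies between $0$ and $4\delta$.

The upper bound and \eqref{eq:rho} give $P_g(\Omega^\lambda)\leq(1+4|\lambda-1|)P_g(\Omega)$. The lower bound shows that the volume of the second piece of $\Omega^\lambda$ is non-decreasing in $\lambda$. The volume of the first piece has derivative at least $\frac{3r}{4}\cdot4\pi(\frac r2)^2\geq r^3$. Hence $|\Omega^\lambda|_g=|B_r|_g$ for some $\lambda$ with $|\lambda-1|\leq v/r^3$.
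\end{proof}

\begin{proposition}\label{prop:truncate}
Let $\eps\in(0,\frac14]$. For all large $r$, every competitor $\Omega$ of $B_r$ either satisfies
\begin{equation}\label{eq:shell}
B_{(1-\eps)r}\subset\Omega\subset B_{(1+\eps)r}
\end{equation}
or has strictly larger perimeter than some $\Omega'\in\K_r$.
\end{proposition}

\begin{proof}
For $t\in[0,\eps r]$ let
\[
\Omega_t:=(\Omega\cup B_{r-t})\cap B_{r+t},\qquad D_t:=\Omega\,\Delta\,\Omega_t,\qquad u(t):=|D_t|_g.
\]
The function $u$ is non-increasing and absolutely continuous. By Proposition \ref{prop:center}, $\kappa:=u(0)^{1/3}/r$ tends to zero as $r\to\infty$, uniformly over all competitors. If $u(\eps r)=0$, then \eqref{eq:shell} holds. Assume that $u(\eps r)>0$.

Let $\sigma(t):=\H^2_g(S_{r-t}\setminus\Omega)+\H^2_g(S_{r+t}\cap\Omega)$ be the area of the cuts. For almost every $t$, slicing and the co-area formula give
\[
P_g(\Omega_t)+P_g(D_t)=P_g(\Omega)+2\sigma(t)\qquad\text{and}\qquad\sigma(t)\leq-u'(t).
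\]
Here we used that the function $|x|$ has $g$-gradient of length at most one, by \eqref{eq:rho}. Since
\[
\int_0^{\eps r}-u'u^{-2/3}\,dt\leq3u(0)^{1/3}=3\kappa r,
\]
we can choose such a $t$ with $-u'(t)\leq3\kappa\eps^{-1}u(t)^{2/3}$. Lemma \ref{lem:crude}, applied to $D_t$, now gives
\[
P_g(\Omega_t)\leq P_g(\Omega)-(\gamma-6\kappa\eps^{-1})\,u(t)^{2/3}.
\]
In particular, $P_g(\Omega_t)\leq P_g(B_r)\leq8\pi r^2$ for $r$ large. The volumes of $\Omega_t$ and $B_r$ differ by at most $u(t)\leq\kappa^3r^3$. By Lemma \ref{lem:dilate}, we can restore the volume at a cost in perimeter of at most $32\pi u(t)/r\leq32\pi\kappa\,u(t)^{2/3}$. The resulting set $\Omega'\in\K_r$ satisfies
\[
P_g(\Omega')\leq P_g(\Omega)-(\gamma-6\kappa\eps^{-1}-32\pi\kappa)\,u(t)^{2/3}<P_g(\Omega)
\]
when $r$ is large.
\end{proof}

\begin{theorem}\label{thm:exist}
Let $\eps\in(0,\frac14]$. For all large $r$, the infimum $A_g(|B_r|_g)$ is attained, and every minimizer satisfies \eqref{eq:shell}.
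\end{theorem}

\begin{proof}
The class $\K_r$ contains $B_r$, and its members lie in a fixed compact set. By compactness and lower semicontinuity, it has a member of least perimeter. By Proposition \ref{prop:truncate}, no competitor of $B_r$ has smaller perimeter than this member, which therefore attains $A_g(|B_r|_g)$. Any minimizer is a competitor for which the second alternative of Proposition \ref{prop:truncate} is impossible.
\end{proof}

\section{Large isoperimetric surfaces are graphs}\label{sec:graph}

By \eqref{eq:shell}, the boundary of a large minimizer is compact and far from the horizon. Only interior regularity is needed to finish.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence is part of Theorem \ref{thm:exist}. Let $\Omega_i$ be any minimizers with volumes $|B_{r_i}|_g\to\infty$. It suffices to show that, for large $i$, $\partial\Omega_i$ is a single radial graph whose function $f_i$ tends to zero in $\C^{2,\alpha}(\S^2)$. Indeed, $\Omega_i\cap M$ is then the region between this graph and the horizon.

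By Theorems \ref{thm:exist} and \ref{thm:regularity}, $\Sigma_i:=r_i^{-1}\partial\Omega_i$ is a smooth closed embedded surface in a shell $\{1-\eps_i\leq|y|\leq1+\eps_i\}$, where $\eps_i\to0$. It has constant mean curvature $H_i$ and is volume-preserving stable for the metric $g_i$ with components $g_{jk}(r_iy)$. By \eqref{eq:mass} and \eqref{eq:der}, $g_i\to\delta$ in $\C^2$ on $\{\frac12\leq|y|\leq2\}$. By \eqref{eq:areaball}, the Euclidean area of $\Sigma_i$ is at most $4\pi+o(1)$.

\begin{enumerate}[(a)]
\item \emph{The mean curvatures converge to $2$.} Compare $\Sigma_i$ with centered spheres at its points farthest from and nearest to the origin. This gives $H_i\geq2-o(1)$ and $H_i\leq2+o(1)$.

\item \emph{The second fundamental forms $h_i$ are uniformly bounded.} Otherwise $\lambda_i:=\max|h_i|\to\infty$ along a subsequence. Dilate by $\lambda_i$ about a point where the maximum is attained. The metrics converge to $\delta$ in $\C^2_{loc}(\R^3)$. The dilated surfaces have $|h|\leq1$ and constant mean curvature $H_i/\lambda_i\to0$. By Schauder estimates, a subsequence converges locally in $\C^2$, as pointed immersions, to a complete, connected, two-sided minimal immersion in $\R^3$ with $|h|=1$ at the base point.

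The limit is volume-preserving stable. To see this, transplant a compactly supported test function of mean zero to the approximating surfaces, correct its mean by an $o(1)$ multiple of a fixed bump function, and pass to the limit in \eqref{eq:stable}. By Theorem \ref{thm:plane} the limit is a plane, a contradiction.

\item \emph{$\Sigma_i$ is a single radial graph.} By (b), the Euclidean second fundamental forms are bounded as well. Let $c:\R\to\Sigma_i$ be a unit speed geodesic of the metric induced by $\delta$, and let $q:=|c|^2/2$. Then $|q''|\leq C$, and $q$ has oscillation at most $2\eps_i$. Taylor's formula with step $\sqrt{\eps_i}$ gives $|c\cdot c'|=|q'|\leq C\sqrt{\eps_i}$. Thus the tangential part of the position vector tends to zero uniformly on $\Sigma_i$.

For large $i$, radial projection from each component of $\Sigma_i$ to $\S^2$ is therefore a covering map, and hence a diffeomorphism. Each component then has area at least $4\pi(1-\eps_i)^2$, so there is only one. It is the graph of a function $f_i$ that tends to zero in $\C^1$ and, by (b), is bounded in $\C^2$.

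\item \emph{$f_i\to0$ in $\C^{2,\alpha}$.} By (a) and (c), the mean curvature equation is a uniformly elliptic linear equation for $f_i$ whose coefficients and right-hand side are bounded in $\C^{0,1}$. Schauder estimates bound $f_i$ in $\C^{2,\alpha'}$ for $\alpha<\alpha'<1$. Since $f_i\to0$ uniformly, the claim follows.\qedhere
\end{enumerate}
\end{proof}

\appendix

\section{Classical results used in the proof}\label{sec:classical}

Besides the Poincar\'e--Sobolev inequality and interior Schauder estimates, we use the following facts on sets of finite perimeter; see \cite[Chapters 12--15]{Maggi}.

A sequence of sets with bounded perimeters has a subsequence that converges in $L^1_{loc}$. Under this convergence, the perimeter in any open set is lower semicontinuous. Applying this to the open sets $\{\eta<|y|<1/t\}$ and integrating in $t$, we see from Fatou's lemma that $E_i\to E$ implies
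\begin{equation}\label{eq:lsc}
\liminf_{i\to\infty}\int_{\partial^*E_i\cap\{|y|>\eta\}}|y|^{-1}\geq\int_{\partial^*E\cap\{|y|>\eta\}}|y|^{-1}.
\end{equation}
For almost every $s$, the perimeter of $E\cap B(0,s)$ is the perimeter of $E$ in $B(0,s)$ plus the area of $E\cap\partial B(0,s)$. The same holds with the exterior of the ball in place of the ball, and for Riemannian perimeters. Every $E\subset\R^3$ of finite volume satisfies $P(E)\geq(36\pi)^{1/3}|E|^{2/3}$, and if $|E|>0$ then equality holds only for balls.

A two-sided immersed surface $\Sigma$ of constant mean curvature, with unit normal $\nu$ and second fundamental form $h$, is \emph{volume-preserving stable} if
\begin{equation}\label{eq:stable}
\int_\Sigma\big(|h|^2+\Ric(\nu,\nu)\big)\phi^2\leq\int_\Sigma|\nabla\phi|^2
\end{equation}
for all $\phi\in\C^1_c(\Sigma)$ with $\int_\Sigma\phi=0$. The integrals are taken in the induced metric.

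\begin{theorem}[Interior regularity \cite{GMT, Morgan}; variation formulas \cite{BCE}]\label{thm:regularity}
Suppose that a set minimizes perimeter in an open subset $W$ of a smooth Riemannian $3$-manifold, under volume-preserving modifications that are compactly supported in $W$. Then it has a representative whose boundary in $W$ is a smooth embedded surface. This surface has constant mean curvature with respect to the outward normal and is volume-preserving stable.
\end{theorem}

\begin{theorem}[A. da Silveira \cite{Silveira}; see also \cite{LR}]\label{thm:plane}
A complete, connected, two-sided, volume-preserving stable immersed minimal surface in $\R^3$ is a plane.
\end{theorem}

\end{document}
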